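\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\perf}{{\operatorname{perf}}}
\newcommand{\HI}{\operatorname{\mathbf{HI}}}
\newcommand{\SH}{\operatorname{\mathbf{SH}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\osi}{\xleftarrow{\ \sim\ }}

\newtheorem{Th}{Theorem}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
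\newtheorem{Rk}{Remark}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{subsection}

\begin{document}

\title{Henselian rigidity at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the rigidity theorem of Gabber, Gillet--Thomason and
Suslin--Voevodsky holds for torsion which is not prime to the characteristic.
A henselian local ring of characteristic $p$ with perfect residue field is
rigid for all torsion homotopy invariant presheaves with transfers if and only
if its Frobenius is surjective. As an application, the Chow groups, motivic
cohomology and $K$-theory modulo $p^r$ of a constant smooth variety are the
same over a perfect henselian valued field as over its residue field.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{suslin}, Suslin showed that $K$-theory with finite coefficients is
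insensitive to extensions of algebraically closed fields. Gabber \cite{gabber}
and Gillet--Thomason \cite{GT} carried his method over to henselian local
rings, and Suslin--Voevodsky \cite[Th.~4.4]{SV} isolated its general form: if
$F$ is a homotopy invariant presheaf with transfers killed by $n$, its value on
the henselisation of a smooth variety at a point equals its value on the
residue field. There are versions for theories represented by motivic spectra
\cite{HY,AD}.

All these henselian statements require $n$ to be invertible. For good reason:
in characteristic $p$, the presheaf $\G_m/p$ is not rigid. At the prime $p$,
Suslin's argument still applies to extensions of algebraically closed fields
(see \cite{jannsen}). For henselian rings, the results known to us concern
particular theories. The higher $K$-groups of a perfect ring are uniquely
$p$-divisible by Hiller \cite{hiller} and Kratzer \cite{kratzer}, and
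Clausen--Mathew--Morrow \cite{CMM} measure the failure of rigidity for the
$K$-theory of a henselian pair by topological cyclic homology. These results do
not treat a general $F$, nor even the presheaf $X\mapsto \CH^i(Y\times X)/p$
attached to a smooth projective variety $Y$.

Our purpose is to decide which henselian local rings are rigid for torsion of
all orders. To formulate the answer we need some notation. Let $k$ be a perfect
field of characteristic $p>0$, and let $\HI(k)$ be the category of homotopy
invariant presheaves with transfers on smooth separated $k$-schemes of finite
type \cite{MVW}. We call $F\in\HI(k)$ \emph{torsion} (resp.
\emph{$p$-primary}) if all the groups $F(X)$ are torsion (resp. $p$-primary
torsion). For an arbitrary $k$-algebra $R$, put
\[
F(R)=\varinjlim_{A\to R}F(\Spec A),
\]
where $A$ runs through the smooth $k$-algebras over $R$. This is the usual
group when $R$ is a field, or the henselisation of a smooth variety at a point.
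A ring of characteristic $p$ is \emph{semiperfect} if its Frobenius
endomorphism is surjective.

The answer is that $\G_m/p$ is the only obstruction.

\begin{Th}\label{T1}
Let $R$ be a henselian local $k$-algebra with perfect residue field $\kappa$.
The following conditions are equivalent.
\begin{enumerate}
\item $F(R)\to F(\kappa)$ is bijective for every torsion $F\in\HI(k)$.
\item $F(R)\to F(\kappa)$ is bijective for $F=\G_m/p$.
\item $R$ is semiperfect.
\end{enumerate}
\end{Th}

No regularity or finiteness is imposed on $R$. For valuation rings and
$p$-primary coefficients, one can go on to the field of fractions.

\begin{Th}\label{T2}
Let $K\supset k$ be a perfect field, endowed with a henselian valuation of
arbitrary rank which is trivial on $k$. Let $V$ be the valuation ring and
$\kappa$ the residue field. For every $p$-primary $F\in\HI(k)$, we have
\[
F(K)\osi F(V)\iso F(\kappa).
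\]
\end{Th}

\begin{Co}\label{C3}
Let $K$ and $\kappa$ be as in Theorem \ref{T2}, and let $r\ge 1$. Let
$E\in\SH(k)$ be a motivic spectrum; if $p=2$, assume that $E$ is an
$\mathrm{MGL}$-module. Then there are canonical isomorphisms
$(E/p^r)^{a,b}(K)\simeq (E/p^r)^{a,b}(\kappa)$ for all $a,b\in\Z$. In
particular, for every smooth $k$-variety $Y$ and every $p$,
\begin{align*}
\CH^i(Y_K)/p^r&\simeq \CH^i(Y_\kappa)/p^r,\\
H^a(Y_K,\Z/p^r(b))&\simeq H^a(Y_\kappa,\Z/p^r(b)),\\
K_a(Y_K,\Z/p^r)&\simeq K_a(Y_\kappa,\Z/p^r).
\end{align*}
\end{Co}

For instance, if a cycle class on $Y_{k((t))}$ specialises to a multiple of
$p^r$, then it becomes a multiple of $p^r$ over $k((t^{1/q}))$ for some power
$q$ of $p$.

Here is the idea of the proof. The classical argument rests on the
$n$-divisibility of the sections of a relative Jacobian $J$ which vanish at the
closed point. When $n$ is invertible, this holds because multiplication by $n$
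is \'etale. Over a perfect base, we show that it still holds provided the
$p$-rank of $J$ is \emph{constant}. We do not know how to find suitable curves
of constant $p$-rank through a prescribed point, but constancy is automatic on a
dense open subset. A given class is therefore rigid at all points of some dense
open set $U$, which depends on the class. We then move an arbitrary point into
$U$ by a correspondence which is finite \emph{\'etale} over the henselisation.
Such a correspondence carries constant classes to constant classes.

The use of relative Picard groups is that of \cite{suslin,gabber,GT,SV}. The
moving step is modelled on the proofs of the Gersten conjecture by Voevodsky
\cite{voepre} and Ojanguren--Panin \cite{OP}. What we add is the divisibility
lemma in constant $p$-rank, and the passage from general points to all points.

\begin{Rk}
The first isomorphism of Theorem \ref{T2} is special to the prime $p$: for
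$\ell\ne p$, the presheaf $\G_m/\ell$ sees the value group. We do not treat
henselian pairs which are not local, imperfect residue fields, or non-orientable
spectra at $p=2$.
\end{Rk}

Section \ref{s1} lists the results which we borrow, and states Theorem
\ref{main}, the case of Theorem \ref{T1} from which everything else follows.
Section \ref{s2} contains the divisibility lemma. Theorem \ref{main} is proved
at general points in Section \ref{s3}, and at all points in Section \ref{s4}.
Theorems \ref{T1} and \ref{T2} and Corollary \ref{C3} are deduced in Section
\ref{s5}.

\section{Recollection on transfers; the rigidity theorem}\label{s1}

\subsection{Ind-smooth algebras}\label{ss:ind}

A $k$-algebra is \emph{ind-smooth} if it is a filtered colimit of smooth
$k$-algebras. The functor $R\mapsto F(R)$ of the introduction extends $F$. It
commutes with filtered colimits, because smooth algebras are finitely
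presented. On ind-smooth algebras it therefore inherits transfers $\Tr$ along
finite \'etale maps. They commute with base change, and $\Tr\circ\res$ is
multiplication by the degree. We also write $F(\Spec R)$ for $F(R)$.

Since $k$ is perfect, every field extension $l$ of $k$ is ind-smooth. Smooth
$l$-schemes and finite correspondences between them descend to smooth
$k$-subalgebras of $l$. Hence $F\in\HI(k)$ defines, by passage to the limit, an
object $F_l\in\HI(l)$. It is torsion if $F$ is, and $F_l(R)=F(R)$ for every
ind-smooth $l$-algebra $R$.

Let $q$ be a power of $p$. If $X$ is smooth over $k$, so is the finite cover
$X^{1/q}=\Spec\sO_X^{1/q}$ of $X$. A morphism from a perfect scheme to $X$
lifts uniquely to $X^{1/q}$. For a reduced ring $A$, we write
$A^\perf=\bigcup_q A^{1/q}$.

\begin{defn}
For a point $x$ of a smooth $k$-scheme $X$, we set
\[
R_x=(\sO_{X,x}^h)^\perf .
\]
\end{defn}

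The ring $R_x$ is an ind-smooth henselian local normal domain. Its field of
fractions is perfect, and its residue field is $k(x)^\perf$. If $R$ is a
perfect henselian local $k$-algebra, any $k$-morphism $\Spec R\to X$ which sends
the closed point to $x$ factors through a local homomorphism $R_x\to R$. If $x$
is closed, the finite separable extension $k(x)$ of $k$ lifts uniquely to a
subfield of $R_x$.

\subsection{Elementary curves}

\begin{defn}
An \emph{elementary curve} over a scheme $S$ is an $S$-scheme
$C=\ol C-C_\infty$, where
\begin{enumerate}
\item $\ol C\to S$ is smooth and projective, with geometrically connected fibres
of dimension $1$;
\item $C_\infty\subset\ol C$ is a closed subscheme which is finite, \'etale and
surjective over $S$.
\end{enumerate}
We write $\Pic(\ol C,C_\infty)$ for the group of isomorphism classes of line
bundles on $\ol C$ trivialised along $C_\infty$.
\end{defn}

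Note that $C$ is affine over $S$. A closed subscheme $D\subset C$ which is
finite \'etale over $S$ has a class $[D]\in\Pic(\ol C,C_\infty)$, namely
$\sO(D)$ with its canonical trivialisation. This applies to the image of a
section.

\begin{thm}[{\cite[Th.~3.1]{SV}, \cite[Lect.~7]{MVW}}]\label{pairing}
Let $S$ be the spectrum of an ind-smooth $k$-algebra, $C$ an elementary curve
over $S$, and $F\in\HI(k)$. There is a bilinear pairing
\[
\langle\ ,\ \rangle:\Pic(\ol C,C_\infty)\times F(C)\to F(S)
\]
such that $\langle [D],\alpha\rangle=\Tr_{D/S}(\alpha|_D)$ whenever
$D\subset C$ is finite \'etale over $S$.
\end{thm}

For smooth affine $S$, the references identify $\Pic(\ol C,C_\infty)$ with the
group of finite relative cycles on $C/S$ modulo homotopy, and this group acts
on $F$. The construction commutes with base change, so it passes to the limit.

\subsection{Two lemmas}

We also use the following known facts.

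\begin{lemma}[{\cite[\S\S 8.1, 9.4]{BLR}}]\label{jac}
Let $C$ be an elementary curve over $S$. The functor which sends an $S$-scheme
$S'$ to the subgroup of $\Pic(\ol C_{S'},(C_\infty)_{S'})$ of classes of
fibrewise degree $0$ is represented by a group scheme $J(C)$. It is an extension
of an abelian scheme by a torus. In particular, multiplication by any $n\ge1$ on
$J(C)$ is finite, locally free and surjective.
\end{lemma}

\begin{lemma}[{\cite[Exp.~XI, 3.3]{SGA4}, \cite[Prop.~2.3]{PSV}}]\label{artin}
Suppose that $k$ is infinite. Let $X$ be a smooth geometrically connected affine
$k$-variety of positive dimension, $x\in X(k)$, and $Z\subset X$ a closed subset
of pure codimension one containing $x$. Then $x$ has an open neighbourhood
$X^0$ which is an elementary curve over a smooth $k$-variety $B$, in such a way
that $Z\cap X^0$ is finite over $B$.
\end{lemma}

\subsection{The rigidity theorem}

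Everything in the introduction will be derived from the next statement.

\begin{thm}\label{main}
Let $x$ be a point of a smooth $k$-scheme $X$, and let $F\in\HI(k)$ be torsion.
Then $F(R_x)\to F(k(x)^\perf)$ is bijective.
\end{thm}

Its proof occupies \S\S\ref{s2}--\ref{s4}.

\section{Divisibility over a perfect base}\label{s2}

\subsection{Definition and statement}

\begin{defn}
Let $n\ge1$. An elementary curve $C$ over $S$ is \emph{$n$-uniform} if all
geometric fibres of the finite $S$-scheme $J(C)[n]$ have the same number of
points.
\end{defn}

This condition is stable under base change. It can always be achieved
generically:

\begin{lemma}\label{generic-uniform}
An elementary curve over an integral noetherian scheme $S$ is $n$-uniform over a
dense open subset of $S$.
\end{lemma}

\begin{proof}
The number of geometric points in the fibres of a finite morphism is a
constructible function on the base \cite[9.7.8]{EGA}.
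\end{proof}

\begin{prop}\label{div}
Let $R$ be a henselian local normal domain with perfect field of fractions $L$
and residue field $\kappa$. Let $C$ be an $n$-uniform elementary curve over $R$,
and put $J=J(C)$. Then the kernel of $J(R)\to J(\kappa)$ is contained in
$nJ(R)$.
\end{prop}

\subsection{Proof of Proposition \ref{div}}

Let $s$ be in the kernel, and let $Z$ be the pull-back of $n:J\to J$ along $s$.
It is finite and locally free over $R$, and we must show that it has a section.
Each geometric fibre of $Z$ is a translate of the corresponding fibre of $J[n]$.
Hence all these fibres have the same number $m$ of points.

The closed fibre of $Z$ is $J_\kappa[n]$, which contains the rational point $0$.
Since $R$ is henselian, $Z$ is a disjoint union of local schemes. Let $Z_0$ be
the one whose closed point is $0$.

\begin{claim}
The geometric generic fibre of $Z_0$ has exactly one point.
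\end{claim}

\begin{proof}
Let $R'$ be a strict henselisation of $R$. The scheme $Z_{R'}$ is a disjoint
union of exactly $m$ local schemes, one for each point of the geometric closed
fibre. Each of them is free of positive rank over $R'$, so it meets the
geometric generic fibre. As that fibre has only $m$ points, each piece contains
exactly one of them. Finally, $(Z_0)_{R'}$ is one of these pieces, because the
closed point of $Z_0$ is $\kappa$-rational.
\end{proof}

By the claim, the reduced generic fibre of $Z_0$ is the spectrum of a purely
inseparable extension of $L$. Since $L$ is perfect, this is an $L$-point. It
extends to an $R$-point because $Z_0$ is finite over the normal domain $R$.
\qed

\subsection{Comparison of two sections}

\begin{prop}\label{two-sections}
Let $u$ be a point of a smooth $k$-scheme, and let $C$ be an $n$-uniform
elementary curve over $R_u$. Let $a,b\in C(R_u)$ agree at the closed point. If
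$F\in\HI(k)$ and $\alpha\in F(C)$ is killed by $n$, then
$a^*\alpha=b^*\alpha$ in $F(R_u)$.
\end{prop}

\begin{proof}
The class $[a]-[b]$ has degree $0$ and vanishes at the closed point. By
Proposition \ref{div}, it equals $n\xi$ for some $\xi\in\Pic(\ol C,C_\infty)$.
Theorem \ref{pairing} gives
\[
a^*\alpha-b^*\alpha=\langle n\xi,\alpha\rangle=\langle\xi,n\alpha\rangle=0.
\qedhere
\]
\end{proof}

\section{Rigidity: the generic case}\label{s3}

\subsection{Main result}

\begin{defn}
Let $u$ be a closed point of a smooth $k$-scheme $X$. A class $\alpha\in F(X)$
is \emph{rigid at $u$} if its image in $F(R_u)$ lies in the image of
$F(k(u))\to F(R_u)$.
\end{defn}

\begin{thm}\label{generic}
Let $X$ be a smooth connected $k$-scheme, $F\in\HI(k)$, and let $\alpha\in F(X)$
be a torsion class. There is a dense open subset $U\subset X$ such that $\alpha$
is rigid at every closed point of $U$.
\end{thm}

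We shall join the tautological $R_u$-point of $X$ to the constant one by changing
one coordinate at a time. Fix $n\ge 1$ with $n\alpha=0$, and put $d=\dim X$.
There is nothing to prove if $d=0$, so we assume $d\geq 1$.

\subsection{Construction of $U$}

After shrinking $X$, we have an \'etale morphism
\[
t=(t_1,\dots,t_d):X\to\A^d .
\]
For $1\le i\le d$, let $\pi_i:X\to\A^{d-1}$ be the smooth morphism obtained by
omitting $t_i$. Let $L_i$ be the algebraic closure of $\pi_i^*k(\A^{d-1})$ in
$k(X)$. It is a finite separable extension of $k(\A^{d-1})$. Shrinking $X$
again, we may assume that it is affine and that every $\pi_i$ factors as
\[
X\xrightarrow{\ \rho_i\ }B_i\longrightarrow\A^{d-1},
\]
where $B_i$ is affine, \'etale over $\A^{d-1}$, and has function field $L_i$. The
generic fibre of $\rho_i$ is a smooth, affine, geometrically connected curve.

Over the perfect field $L_i^\perf$, this curve is the complement of a non-empty
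finite \'etale subscheme in a smooth projective curve. These data descend to
$L_i^{1/q}$ for some power $q$ of $p$, and then spread out. In view of Lemma
\ref{generic-uniform}, we find a dense open subset $B_i'\subset B_i$ such that
\[
C_i=X\times_{B_i}(B'_i)^{1/q}
\]
is an $n$-uniform elementary curve over $(B_i')^{1/q}$. We set
\[
U=\bigcap_{i=1}^d\rho_i^{-1}(B_i').
\]

\subsection{End of proof of Theorem \ref{generic}}

Let $u$ be a closed point of $U$ and $T=\Spec R_u$. Write
$c_i=t_i(u)\in k(u)\subset R_u$, and let $\iota:T\to X$ be the canonical
morphism. Since $t$ is \'etale and $R_u$ is henselian, for each $0\le i\le d$
there is a unique morphism $h_i:T\to X$ which agrees with $\iota$ at the closed
point and satisfies
\[
t\circ h_i=(c_1,\dots,c_i,t_{i+1},\dots,t_d).
\]
All the $h_i$ factor through $U$, because $T$ is local. By uniqueness,
$h_0=\iota$, and $h_d$ is the composite $T\to\Spec k(u)\to X$.

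Fix $i\geq 1$. We have $\pi_ih_{i-1}=\pi_ih_i$. As $B_i$ is \'etale over
$\A^{d-1}$ and the two morphisms agree at the closed point, it follows that
$\rho_ih_{i-1}=\rho_ih_i$. This morphism $T\to B_i'$ lifts to $(B_i')^{1/q}$,
since $T$ is perfect. Thus $X\times_{B_i}T$ is a base change of $C_i$, hence an
$n$-uniform elementary curve over $T$. The morphisms $h_{i-1}$ and $h_i$ define
two sections of it which agree at the closed point. Proposition
\ref{two-sections}, applied to the pull-back of $\alpha$, yields
$h_{i-1}^*\alpha=h_i^*\alpha$.

Therefore $\iota^*\alpha=h_d^*\alpha$, and the right hand side comes from
$F(k(u))$. \qed

\section{Rigidity: the general case}\label{s4}

We now pass from the points of $U$ to arbitrary points.

\subsection{A preparatory lemma}

\begin{lemma}\label{bertini}
Let $O$ be a noetherian local ring with infinite residue field, and let $C$ be an
elementary curve over $O$, with closed fibre $C_0\subset\ol C_0$ of genus $g$.
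Let $\Sigma$ be a finite set of closed points of $C_0$. Let $M$ be a line bundle
on $\ol C$ with a trivialisation $\tau$ along $C_\infty$, and assume
\[
\deg M\ge 2g+1+\deg C_\infty .
\]
Then the class of $(M,\tau)$ in $\Pic(\ol C,C_\infty)$ equals $[D]$, for some
$D\subset C$ which is finite \'etale over $O$ and disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
Put $N=M(-C_\infty)$. Its restriction $N_0$ to $\ol C_0$ has degree at least
$2g+1$. Hence $H^1(\ol C_0,N_0)=0$. It follows that $H^1(\ol C,N)=0$ and that
$H^0(\ol C,N)\to H^0(\ol C_0,N_0)$ is surjective.

View $\tau$ as a generating section of $M|_{C_\infty}$. Let $P$ be the set of
sections of $M$ which restrict to $\tau$, and let $P_0$ be the analogous set on
the closed fibre. By the above, $P$ is non-empty, $P_0$ is an affine space under
$H^0(\ol C_0,N_0)$, and $P\to P_0$ is surjective.

The line bundle $N_0$ is very ample, and it coincides with $M$ on $C_0$. So, for
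a geometric point $c$ of $C_0$, vanishing at $c$ is a condition of codimension
$1$ on $P_0$, and vanishing twice at $c$ is a condition of codimension $2$. As
$C_0$ is a curve, the sections which vanish at a point of $\Sigma$ or have a
multiple zero lie in a proper closed subset of $P_0$. The residue field being
infinite, some element of $P_0$ lies outside this subset. Lift it to $s\in P$.

The zero scheme $D$ of $s$ is a relative effective Cartier divisor which does
not meet $C_\infty$ or $\Sigma$. It is finite and flat over $O$ with \'etale
closed fibre, hence \'etale. The section $s$ identifies $[D]$ with the class of
$(M,\tau)$.
\end{proof}

\subsection{A key proposition}

\begin{prop}\label{move}
Suppose that $k$ is infinite. Let $X$ be a smooth connected affine $k$-scheme,
$x\in X(k)$, and $U\subset X$ a dense open subset. Put $S=\Spec\sO_{X,x}^h$, and
let $\iota:S\to X$ be the canonical morphism. There exist finite \'etale
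$S$-schemes $D_1,D_2$ and $k$-morphisms $f_j:D_j\to U$ such that
\[
\iota^*\alpha=\Tr_{D_1/S}(f_1^*\alpha)-\Tr_{D_2/S}(f_2^*\alpha)
\]
for every $F\in\HI(k)$ and every $\alpha\in F(X)$.
\end{prop}

\begin{proof}
If $x\in U$, take $D_1=S$ and $D_2=\emptyset$. Otherwise, shrink $U$ so that
$Z=X-U$ has pure codimension one. The scheme $X$ is geometrically connected,
since it has a rational point. Let $X^0\to B$ be given by Lemma \ref{artin}, and
set
\[
C=X^0\times_BS .
\]
This is an elementary curve over $S$. It comes with the projection $f:C\to X$
and with a section $\delta$ such that $f\delta=\iota$. Since $Z\cap X^0$ is
finite over $B$, the intersection $\Sigma$ of $f^{-1}(Z)$ with the closed fibre
of $C$ is a finite set of closed points.

For large $m$, Lemma \ref{bertini} applies to the classes $(m+1)[\delta]$ and
$m[\delta]$. We obtain $D_1,D_2\subset C$, finite \'etale over $S$ and disjoint
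from $\Sigma$, such that
\[
[\delta]=[D_1]-[D_2]\quad\text{in }\Pic(\ol C,C_\infty).
\]
The closed points of $D_j$ lie in the closed fibre of $C$, so $f$ maps them into
$U$. Hence $f(D_j)\subset U$. Take $f_j=f|_{D_j}$, and pair the above equality
with $f^*\alpha$ by means of Theorem \ref{pairing}.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}

\subsubsection{Rational points over an infinite field}\label{case1}

Assume that $k$ is infinite and that $x\in X(k)$. Put $R=R_x$. The composite
$F(k)\to F(R)\to F(k)$ is the identity, so it is enough to show that the first
map is surjective.

An element of $F(R)$ comes from a connected affine \'etale neighbourhood, with
trivial residue extension, of the point over $x$ in some $X^{1/q}$. Replacing
$X$ by this neighbourhood does not change $R$. We may thus assume that $X$ is
connected and affine, and that our element is the image $\alpha_R$ of a class
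$\alpha\in F(X)$.

Choose $U$ for $\alpha$ by Theorem \ref{generic}, and then $D_j$ and $f_j$ by
Proposition \ref{move}. The ring $\sO_{X,x}^h$ is a henselian $k$-algebra with
residue field $k$. So each connected component of $D_j$ has the form
$\Spec(\sO_{X,x}^h\otimes_kl)$, for a finite extension $l$ of $k$. Pulling the
formula of Proposition \ref{move} back to $R$, we write $\alpha_R$ as a sum of
terms
\[
\pm\Tr_{R\otimes l/R}(f^*\alpha),\qquad f:\Spec(R\otimes_kl)\to U .
\]

Consider one of these terms. The ring $R\otimes_kl$ is perfect, henselian and
local, with residue field $l$. Hence $f$ sends the closed point to a closed point
$u\in U$, and it factors through a local $k$-homomorphism $R_u\to R\otimes_kl$.
By the uniqueness in Hensel's lemma, this homomorphism carries the subfield
$k(u)$ into the subfield $l$. Since $\alpha$ is rigid at $u$, the class
$f^*\alpha$ is the image of some $\beta\in F(l)$. Transfers commute with base
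change, so our term is the image of $\pm\Tr_{l/k}\beta\in F(k)$. Thus $\alpha_R$
comes from $F(k)$.

\subsubsection{Rational points over a finite field}\label{case2}

Assume that $k$ is finite and that $x\in X(k)$. The map $F(R_x)\to F(k)$ is split
surjective. Let $\alpha$ be in its kernel. Choose a prime $\ell$ which does not
divide the order of $\alpha$, and let $k_\infty=\bigcup k_m$ be the
$\Z_\ell$-extension of $k$, with $[k_m:k]=\ell^m$.

The ring $R_x\otimes_kk_\infty$ is the perfected henselisation of $X_{k_\infty}$
at $x$. By \S\ref{case1} applied to $F_{k_\infty}$, the class $\alpha$ vanishes
over this ring, and hence over $R_x\otimes_kk_m$ for some $m$. Taking the
transfer, we get $\ell^m\alpha=0$. Therefore $\alpha=0$.

\subsubsection{Arbitrary points}

Let $x$ be any point, and put $l=k(x)^\perf$. Lift a separating transcendence
basis of $k(x)/k$ to $\sO_{X,x}$, and choose a regular system of parameters
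$z_1,\dots,z_c$. Together, they define a morphism to an affine space which is
\'etale at $x$. It follows that $\sO_{X,x}^h$ is isomorphic, as a $k$-algebra, to
the henselisation of $k(x)[z_1,\dots,z_c]$ at the origin. So $R_x$ is the
perfected henselisation of $\A^c_l$ at the origin. We conclude by applying
\S\ref{case1} or \S\ref{case2} to $F_l\in\HI(l)$. \qed

\section{Semiperfect rings and valued fields}\label{s5}

\subsection{Proof of Theorem \ref{T1}}

Clearly (1) implies (2).

For $F=\G_m/p$ we have $F(R)=R^\times/R^{\times p}$, because $\G_m$ is
represented by a smooth affine scheme. Assume (2). If $y$ is in the maximal
ideal of $R$, then $1+y=v^p$ for some unit $v$, and so $y=(v-1)^p$. Since
$\kappa$ is perfect, every element of $R$ is the sum of a $p$-th power and of
such a $y$. This gives (3).

Assume (3), and let $F\in\HI(k)$ be torsion.

\begin{claim}\label{lift}
Let $X$ be a smooth affine $k$-scheme and $\alpha\in F(X)$. If $f,g\in X(R)$ have
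the same image in $X(\kappa)$, then $f^*\alpha=g^*\alpha$ in $F(R)$.
\end{claim}

\begin{proof}
Suppose first that $R$ is perfect. The morphism $(f,g):\Spec R\to X\times X$
sends the closed point to a point $z$ of the diagonal, and it factors through
$\Spec R_z$. The class $\mathrm{pr}_1^*\alpha-\mathrm{pr}_2^*\alpha$ vanishes on
the diagonal, hence in $F(k(z)^\perf)$. By Theorem \ref{main} it vanishes in
$F(R_z)$, and therefore in $F(R)$.

In general, let $R^\flat$ be the limit of the tower $\cdots\to R\to R$ of
Frobenius maps. As $k$ is perfect, we may twist the $k$-structures so that this
is a tower of $k$-algebras ending with the given $R$. The transition maps are
surjective with locally nilpotent kernel. Hence $R^\flat$ is henselian along the
kernel of $R^\flat\to R$ \cite[Tag 0CT7]{stacks}. It is thus a perfect henselian
local $k$-algebra with residue field $\kappa$. Since $X$ is smooth and affine,
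$f$ and $g$ lift through the tower to $X(R^\flat)$, and the first case applies.
\end{proof}

Let $A$ be a smooth $k$-algebra with a homomorphism $A\to\kappa$. As $R$ is
henselian, this homomorphism lifts to $R$. By Claim \ref{lift}, the resulting map
$F(A)\to F(R)$ does not depend on the lift. These maps are therefore compatible
as $A$ varies, and they define a homomorphism $F(\kappa)\to F(R)$. By
construction it is inverse to $F(R)\to F(\kappa)$. This gives (1). \qed

\subsection{Proof of Theorem \ref{T2}}

The ring $V$ is perfect and henselian, so $F(V)\to F(\kappa)$ is bijective by
Theorem \ref{T1}. For the other map we need two known results.

\begin{thm}[{\cite{voepre}, \cite[Lect.~24]{MVW}, \cite{deglise1}}]\label{gersten}
Let $F\in\HI(k)$. Let $O$ be a local ring of a smooth $k$-scheme, with field of
fractions $L$. There is an exact sequence
\[
0\to F(O)\to F(L)\xrightarrow{(\partial_y)}\bigoplus_yF_{-1}(k(y)),
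\]
where $y$ runs through the points of codimension one of $\Spec O$ and $F_{-1}$ is
the contraction of the Zariski sheaf associated with $F$. The residues obey
Rost's rules for cycle modules. In particular, if $L'/L$ is finite and $y'$
extends $y$ with ramification index $e$, then
$\partial_{y'}\circ\res=e\cdot\res\circ\,\partial_y$.
\end{thm}

\begin{thm}[{\cite[Th.~1.3.2]{temkin}}]\label{ilu}
A perfect valuation ring containing $k$ is the filtered union of its smooth
$k$-subalgebras.
\end{thm}

This is Temkin's inseparable local uniformisation, applied to the finitely
generated subfields of the field of fractions.

\begin{lemma}\label{bir}
Let $O$ and $L$ be as in Theorem \ref{gersten}. If $F$ is $p$-primary, then
$F(O^\perf)\to F(L^\perf)$ is bijective.
\end{lemma}

\begin{proof}
Each $O^{1/q}$ is a local ring of a smooth $k$-scheme, so injectivity follows
from Theorem \ref{gersten}. For surjectivity, we may replace $O$ by some
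$O^{1/q}$ and start from $\alpha\in F(L)$. Choose $r$ with $p^r\alpha=0$. The
extension $O\subset O^{1/p^r}$ has ramification index $p^r$ at every point of
codimension one. So the image of $\alpha$ in $F(L^{1/p^r})$ has no residues, and
it comes from $F(O^{1/p^r})$.
\end{proof}

Localise the smooth subalgebras of $V$ at the centre of the valuation. By Theorem
\ref{ilu}, and because $V$ is perfect, we see that $V$ is a filtered union of
rings $O^\perf$ as in Lemma \ref{bir}. The field $K$ is the union of the
corresponding fields $L^\perf$. Hence $F(V)\to F(K)$ is bijective. \qed

\subsection{Proof of Corollary \ref{C3}}

Let $G^{a,b}$ be the Nisnevich sheaf associated with the presheaf
$X\mapsto(E/p^r)^{a,b}(X)$. It is killed by $p^{2r}$. The sheaf and the presheaf
have the same values on fields.

For fixed $a-b$, the sheaves $G^{a,b}$ form a homotopy module in the sense of
Morel. By a theorem of D\'eglise \cite{deglise2}, the components of a homotopy
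module on which the Hopf map $\eta$ acts as zero are homotopy invariant sheaves
with transfers. If $E$ is an $\mathrm{MGL}$-module, then $\eta$ acts as zero.
If $p$ is odd, then $-1$ is a sum of two squares in $k$, so
$\langle1,1\rangle\simeq\langle-1,-1\rangle$. In the Grothendieck--Witt ring of
$k$ this gives $4=2h$, where $h=\langle1,-1\rangle$. Morel's relation $h\eta=0$
now shows that $4\eta=0$, and again $\eta$ acts as zero.

In both cases $G^{a,b}$ is a $p$-primary object of $\HI(k)$, and Theorem \ref{T2}
gives the first assertion. The three displayed isomorphisms follow by taking for
$E$ the function spectrum from $\Sigma^\infty Y_+$ to the motivic
Eilenberg--MacLane spectrum or to $\mathrm{KGL}$. Both are
$\mathrm{MGL}$-modules. \qed

\end{document}
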